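# A short proof of improved learning rates in multi-unit uniform price auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Uniform price auctions clear day-ahead electricity markets, where producers must learn to bid from limited information. Potfer, Baudry, Richard, Perchet and Wan (2024) showed that regret $O(K^{4/3}T^{2/3}\log T)$ is achievable in $T$ repetitions of a $K$-unit auction, with bandit feedback and adversarial opposing bids. We give a short, self-contained proof, which yields the stronger bound $10\,KT^{2/3}(\log T)^{1/3}$. The proof writes the utility as a pay-as-bid utility plus a rebate, and cuts the rebate along the price grid. Every resulting term is small, is observed, and depends on one coordinate of the bid. The same argument gives regret $\tilde O(K\sqrt T)$ when all winning bids are revealed, which is optimal up to a logarithmic factor.

## 1 Introduction

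Electricity and treasury markets repeatedly sell many identical units. Under discriminatory pricing, or pay-as-bid, each winning bid pays its own amount. Under uniform pricing, all winning bids pay one clearing price. This couples the units and has made learning to bid harder to analyze.

Potfer et al. (2024) proved that both formats admit bandit regret of order $T^{2/3}$. Their bound for uniform pricing exceeds the discriminatory one by a factor $K^{1/3}$, and they asked whether this factor is necessary. We reprove their result by a simpler route, on which the factor does not appear.

**Auction rules.** Let $B=\{\mathbf b\in[0,1]^K: b_1\ge\dots\ge b_K\}$. The bidder knows their marginal values $1\ge v_1\ge\dots\ge v_K\ge0$. One auction runs as follows.

1. The bidder submits $\mathbf b\in B$ and the adversary submits $\boldsymbol\beta\in B$.
2. The $K$ highest of the $2K$ bids win. Ties go either always to the bidder or always to the adversary, and we write $\succ$ for $\ge$ or $>$ accordingly. Thus the bidder wins unit $k$ exactly when $b_k\succ\beta_{K+1-k}$, in which case $\beta_{K+1-k}$ loses. The units won are $1,\dots,x$.
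3. The price $p$ is the $r$-th highest bid, where $r=K$ (Last Accepted Bid, LAB) or $r=K+1$ (First Rejected Bid, FRB). In both cases, winning bids are at least $p$ and losing bids are at most $p$.

The utility is $u(\mathbf b,\boldsymbol\beta)=\sum_{k\le x}(v_k-p)$. Our results cover both pricing rules and both tie rules.

Monotonicity of the values is the standard assumption. Potfer et al. use it implicitly in their Appendix A.1, and no sublinear bound holds without it (Appendix C below).

**Repeated setting.** The adversary fixes an arbitrary sequence $\boldsymbol\beta^1,\dots,\boldsymbol\beta^T$. In round $t$ the bidder draws $\mathbf b^t$ using past feedback. The regret is
$$R_T=\sup_{\mathbf b\in B}\sum_{t=1}^T u(\mathbf b,\boldsymbol\beta^t)-\mathbb E\sum_{t=1}^T u(\mathbf b^t,\boldsymbol\beta^t).$$
We assume $T\ge3$, since otherwise $R_T\le4K$. Logarithms are natural.

**Feedback.** We consider the three models of Potfer et al.

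1. *Bandit:* the bidder sees $x$, and sees $p$ only if $x>0$.
2. *Full information:* the bidder sees $\boldsymbol\beta$.
3. *All-winner:* the bidder sees $x$, $p$ and every winning bid.

**Related work.** Learning to bid was studied by Weed et al. (2016) and Feng et al. (2018). For pay-as-bid auctions, Galgana and Golrezaei (2023) obtained bandit regret $\tilde O(KT^{2/3})$ by mirror descent on the distributions of the individual bids.

For uniform pricing, Brânzei et al. (2023) represented bids as paths in a graph and obtained $\tilde O(K^{7/4}T^{3/4})$. Their edge weights already contain the split into a pay-as-bid term and a rebate that we use. They cut the rebate at the bidder's own bids, so each piece depends on two bids. Potfer et al. (2024) introduced bid and bid-gap variables and credited the whole utility of a round to one of them. The indicators of our coordinates are these same variables, but we distribute the utility among them differently.

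Potfer and Perchet (2025) treat stochastic opposing bids. Potfer, Wan and Gruet (2026) run a semi-bandit algorithm on a fixed price grid, relying on the 2024 decomposition.

Our learning rule is standard. It is entropy regularization of marginals (Koolen et al., 2010; Audibert et al., 2014), with weights attached to the coordinates.

**Contribution.** The new step is to cut the rebate along the *fixed price grid* (Lemma 2). The utility becomes a sum of observed one-coordinate terms whose ranges add up to $3K$. The variance bound then takes one line.

The proof needs no auxiliary action space, case analysis of who sets the price, count of possible outcomes, analysis of weight pushing, or perturbation to avoid ties. The bandit result is proved in Lemmas 1–3 and Theorem 1, without invoking any result from the literature.

Potfer et al. state their theorem for a particular exponential weights algorithm. We establish the guarantee with a different algorithm and make no claim about theirs. Ours solves a convex program in each round, which costs more than their update but can be done in polynomial time (Appendix B).

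| Feedback | Potfer et al. (2024) | This paper | Known lower bound |
|---|---|---|---|
| Full information | $\tilde O(K^{3/2}\sqrt T)$ | $7K\sqrt{T\log T}$ | $\Omega(K\sqrt T)$ |
| All-winner | $O(K^{5/2}\sqrt T\log T)$ | $10K\sqrt T\log T$ | $\Omega(K\sqrt T)$ |
| Bandit | $O(K^{4/3}T^{2/3}\log T)$ | $10KT^{2/3}(\log T)^{1/3}$ | $\Omega(T^{2/3})$ |

*Table 1: Regret against adversarial opposing bids.*

## 2 Action space

A bid can be read in two ways: as the price $b_k$ offered for each unit $k$, or as the demand
$$D_{\mathbf b}(q)=|\{k: b_k\ge q\}|$$
at each price $q$. The first reading suits the pay-as-bid utility and the second suits the rebate. We discretize both.

### 2.1 Discretization of prices and quantities

Fix an integer $N\ge1$. Split the units into at most $N$ *lots* of $m=\lceil K/N\rceil$ consecutive units, the last lot possibly shorter. Let $B_N$ be the set of bids in $B$ that take values in $\{0,\frac1N,\dots,1\}$ and are constant on each lot.

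**Lemma 1.** *For every $\mathbf b\in B$ there is $\mathbf b''\in B_N$ such that $u(\mathbf b'',\boldsymbol\beta)\ge u(\mathbf b,\boldsymbol\beta)-2K/N$ for all $\boldsymbol\beta\in B$.*

*Proof.* Say that unit $k$ contributes $v_k-p$ if it is won, and $0$ otherwise.

First round the prices, as in Potfer et al.: let $b'_k$ be $\min(b_k,v_k)$ rounded up to a multiple of $1/N$. Then $\mathbf b'\in B$. No bid rises by more than $1/N$, so the new price satisfies $p'\le p+1/N$.

- If unit $k$ had a positive contribution, then $b_k\succ\beta_{K+1-k}$ and $v_k>p\ge\beta_{K+1-k}$. Hence it is still won, and it contributes $v_k-p'\ge v_k-p-1/N$.
- Any other unit now contributes either $0$ or $v_k-p'\ge v_k-b'_k\ge-1/N$.

The utility therefore falls by at most $K/N$.

Next, obtain $\mathbf b''$ by lowering each entry of $\mathbf b'$ to the last entry of its lot. The price does not rise and no new unit is won. A lot that was won entirely is still won entirely, because its last bid is unchanged. So at most $m-1\le K/N$ units are lost, and each contributed at most $1$. ∎

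### 2.2 Utility decomposition

Give each $\mathbf b\in B_N$ the following $K+N$ coordinates $\phi_i(\mathbf b)$, with weights $w_i$:
$$
\begin{aligned}
\phi_k(\mathbf b)&=b_k, & w_k&=2 && (1\le k\le K),\\
\phi_{K+j}(\mathbf b)&=D_{\mathbf b}(j/N), & w_{K+j}&=K/N && (1\le j\le N).
\end{aligned}
$$
Let $S_i=\phi_i(B_N)$ be the set of values of coordinate $i$. A demand is the total size of an initial run of lots, so
$$|S_i|\le N+1\ \text{ for all } i,\qquad \sum_i w_i=3K. \tag{1}$$

**Lemma 2.** *For every $\boldsymbol\beta\in B$ there are functions $\ell_i:S_i\to[0,1]$ such that*
$$u(\mathbf b,\boldsymbol\beta)=2K-\sum_i w_i\,\ell_i(\phi_i(\mathbf b))\qquad\text{for all }\mathbf b\in B_N. \tag{2}$$
*After playing $\mathbf b$, the bidder can compute every $\ell_i(\phi_i(\mathbf b))$ from bandit feedback.*

*Proof.* Let the bidder pay $b_k$ for each unit won and then receive a rebate of $b_k-p$. Winning bids are at least $p$ and losing bids are at most $p$, so the total rebate is $\sum_{k=1}^K(b_k-p)^+=\int_p^1D_{\mathbf b}(q)\,dq$. That is,
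$$u(\mathbf b,\boldsymbol\beta)=\sum_{k=1}^K(v_k-b_k)\,\mathbf 1\{k\le x\}+\int_0^1D_{\mathbf b}(q)\,\mathbf 1\{q>p\}\,dq. \tag{3}$$
By the auction rules,
$$k\le x\iff b_k\succ\beta_{K+1-k},\qquad q>p\iff D_{\mathbf b}(q)+D_{\boldsymbol\beta}(q)<r.$$
Moreover, $D_{\mathbf b}$ equals $D_{\mathbf b}(j/N)$ throughout $I_j=(\frac{j-1}N,\frac jN]$. Hence (2) holds with
$$\ell_k(s)=\frac{1-(v_k-s)\,\mathbf 1\{s\succ\beta_{K+1-k}\}}2,\qquad 
\ell_{K+j}(s)=1-\frac{Ns}{K}\int_{I_j}\mathbf 1\{s+D_{\boldsymbol\beta}(q)<r\}\,dq. \tag{4}$$
These functions take values in $[0,1]$.

If $x>0$, the bidder knows $x$ and $p$, and so knows each summand and the integrand in (3). If $x=0$, then $p\ge b_1$ and all of them vanish. ∎

## 3 Learning algorithm and guarantees

Write $\ell_i^t$ for the functions (4) associated with $\boldsymbol\beta^t$. For a distribution $\pi$ on $B_N$, let $\pi_i$ be the law of $\phi_i(\mathbf b)$ when $\mathbf b\sim\pi$. We use the notation $\langle\rho,y\rangle=\sum_s\rho(s)y(s)$ and $H(\rho)=-\sum_s\rho(s)\log\rho(s)$.

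### 3.1 Algorithm

> **Algorithm 1.** Input: $N\ge1$ and $\eta>0$. For $t=1,\dots,T$:
>
> 1. Choose a distribution $\pi^t$ on $B_N$ that minimizes
> $$F_t(\pi)=\sum_i w_i\Big(\sum_{\tau<t}\langle\pi_i,\hat\ell_i^\tau\rangle-\frac1\eta H(\pi_i)\Big).$$
> 2. Play $\mathbf b^t\sim\pi^t$.
> 3. From the feedback, form estimates $\hat\ell_i^t:S_i\to[0,\infty)$.

Every $\pi_i^t(s)$ with $s\in S_i$ is positive. Indeed, $-z\log z$ has infinite slope at $0$, so otherwise mixing in a little of the uniform distribution on $B_N$ would decrease $F_t$.

**Estimators.** Under bandit feedback we take
$$\hat\ell_i^t(s)=\frac{\ell_i^t(s)\,\mathbf 1\{\phi_i(\mathbf b^t)=s\}}{\pi_i^t(s)}, \tag{5}$$
which Lemma 2 allows the bidder to compute. The estimators for the other two models are in Appendix A.

### 3.2 Regret analysis

The next lemma is the usual bound for entropy regularization. We include the proof because of the weights.

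**Lemma 3.** *For any nonnegative estimates and any $\mathbf b\in B_N$,*
$$\sum_{t,i}w_i\Big(\langle\pi_i^t,\hat\ell_i^t\rangle-\hat\ell_i^t(\phi_i(\mathbf b))\Big)\le\frac{3K\log(N+1)}\eta+\frac\eta2\sum_{t,i}w_i\langle\pi_i^t,(\hat\ell_i^t)^2\rangle .$$

*Proof.* The Bregman divergence of $-H$ is the Kullback–Leibler divergence. First-order optimality of $\pi^t$ therefore gives, for every $\pi$,
$$F_t(\pi)\ge F_t(\pi^t)+\frac1\eta\sum_iw_i\,\mathrm{KL}(\pi_i\,\|\,\pi_i^t). \tag{6}$$
For distributions $\rho,\sigma$ with $\sigma>0$, and a function $y\ge0$,
$$\langle\rho,y\rangle+\frac1\eta\mathrm{KL}(\rho\,\|\,\sigma)\ \ge\ -\frac1\eta\log\langle\sigma,e^{-\eta y}\rangle\ \ge\ \langle\sigma,y\rangle-\frac\eta2\langle\sigma,y^2\rangle .$$
The first step is Jensen's inequality. The second uses $\log z\le z-1$, and $e^{-z}\le1-z+z^2/2$ for $z\ge0$.

Since $F_{t+1}(\pi)=F_t(\pi)+\sum_iw_i\langle\pi_i,\hat\ell_i^t\rangle$, these two displays give
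$$F_{t+1}(\pi^{t+1})-F_t(\pi^t)\ge\sum_iw_i\Big(\langle\pi_i^t,\hat\ell_i^t\rangle-\frac\eta2\langle\pi_i^t,(\hat\ell_i^t)^2\rangle\Big).$$
Sum over $t\le T$, with $\pi^{T+1}$ a minimizer of $F_{T+1}$. By (1), $F_1(\pi^1)\ge-3K\log(N+1)/\eta$. Comparison with the point mass at $\mathbf b$ gives $F_{T+1}(\pi^{T+1})\le\sum_{t,i}w_i\hat\ell_i^t(\phi_i(\mathbf b))$. ∎

**Theorem 1.** *Under bandit feedback, for every $K\ge1$ and $T\ge3$, Algorithm 1 with the estimator (5), $N=\lceil(T/\log T)^{1/3}\rceil$ and $\eta=\sqrt{\frac{2\log T}{(N+1)T}}$ satisfies*
$$R_T\le10\,K\,T^{2/3}(\log T)^{1/3}.$$
*In particular, $R_T=O(K^{4/3}T^{2/3}\log T)$.*

*Proof.* Let $\mathbb E_t$ denote expectation given the rounds before $t$. By (5) and (1),
$$\mathbb E_t\,\hat\ell_i^t=\ell_i^t,\qquad \mathbb E_t\langle\pi_i^t,(\hat\ell_i^t)^2\rangle=\sum_{s\in S_i}\ell_i^t(s)^2\le N+1 .$$
Take expectations in Lemma 3. By (2), its left side becomes the expected regret against $\mathbf b\in B_N$. Adding the cost from Lemma 1 and using $N+1\le T$, we get
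$$R_T\le\frac{2KT}N+3K\Big(\frac{\log T}\eta+\frac{\eta(N+1)T}2\Big)=\frac{2KT}N+3K\sqrt{2(N+1)T\log T}.$$
With $a=(T/\log T)^{1/3}\ge1$ we have $N\ge a$ and $N+1\le3a$. The right side is thus at most $(2+3\sqrt6)\,KT^{2/3}(\log T)^{1/3}$, and $2+3\sqrt6<10$. ∎

Richer feedback changes only the estimator.

**Theorem 2.** *For every $K\ge1$ and $T\ge3$, Algorithm 1 with $N=\lceil\sqrt T\rceil$, and with the estimators and step sizes of Appendix A, satisfies $R_T\le10K\sqrt T\log T$ under all-winner feedback and $R_T\le7K\sqrt{T\log T}$ under full information.*

*Proof sketch.* All-winner feedback reveals $\ell_i^t(s)$ for every $s\ge\phi_i(\mathbf b^t)$. This replaces the factor $N+1$ in the variance by a logarithm. Appendix A gives the full proof.

**Regret lower bounds.** Bandit regret $\Omega(T^{2/3})$ is unavoidable under LAB (Potfer et al., 2024), and under FRB when $v_3>0$ (Potfer and Perchet, 2025). For $K\ge2$, Brânzei et al. (2023) prove a worst-case lower bound $\Omega(K\sqrt T)$ under full information, which also applies to all-winner feedback. Up to logarithmic factors, Theorem 1 is therefore optimal in $T$, and Theorem 2 is optimal in both $K$ and $T$.

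## 4 Conclusion

Cutting the rebate along the price grid reduces uniform price bidding to a standard semi-bandit calculation. This gives a short proof of the regret guarantees of Potfer et al. (2024). It also removes the factor $K^{1/3}$ between the known bandit bounds for uniform and discriminatory pricing. We do not know whether the linear dependence on $K$ in Theorem 1 is optimal.

## Appendix A: Regret analysis under richer feedback

This appendix proves Theorem 2. Here $N=\lceil\sqrt T\rceil$, so $1+\sqrt T\le N+1\le T$, and the cost from Lemma 1 is at most $2K\sqrt T$.

### A.1 Full information

Take $\hat\ell_i^t=\ell_i^t$ and $\eta=\sqrt{2\log T/T}$. Since $\ell_i^t\le1$, Lemmas 1–3 give
$$R_T\le2K\sqrt T+3K\Big(\frac{\log T}\eta+\frac{\eta T}2\Big)\le7K\sqrt{T\log T}.$$

### A.2 All-winner feedback

**Lemma 4.** *After playing $\mathbf b\in B_N$, the bidder can compute $\ell_i(s)$ from all-winner feedback for every $s\in S_i$ with $s\ge\phi_i(\mathbf b)$.*

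*Proof.* We use (4). If unit $k$ is won, then $s\succ\beta_{K+1-k}$ for all $s\ge b_k$. If it is lost, then $\beta_{K+1-k}$ wins and is revealed. Either way, $\ell_k(s)$ is known.

Now let $q\in I_j$ and $s\ge D_{\mathbf b}(j/N)=D_{\mathbf b}(q)$. If $q\le p$, then $s+D_{\boldsymbol\beta}(q)\ge r$. If $q>p$, then all opposing bids that are at least $q$ win, so $D_{\boldsymbol\beta}(q)$ is known. Either way, the integrand in $\ell_{K+j}(s)$ is known. ∎

Take $\eta=T^{-1/2}$ and the implicit exploration estimator of Kocák et al. (2014):
$$\hat\ell_i^t(s)=\frac{\ell_i^t(s)\,\mathbf 1\{\phi_i(\mathbf b^t)\le s\}}{G_i^t(s)+\eta},\qquad G_i^t(s)=\sum_{s'\le s}\pi_i^t(s').$$
A right-endpoint Riemann sum of a decreasing function is at most its integral, so
$$\sum_s\frac{\pi_i^t(s)}{G_i^t(s)+\eta}\le\int_0^1\frac{dz}{z+\eta}=\log(1+\sqrt T)\le\log T .$$
Since $\mathbb E_t\hat\ell_i^t=\ell_i^t\,G_i^t/(G_i^t+\eta)$, it follows that
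$$\mathbb E_t\hat\ell_i^t\le\ell_i^t,\qquad
\langle\pi_i^t,\ell_i^t-\mathbb E_t\hat\ell_i^t\rangle\le\eta\log T,\qquad
\mathbb E_t\langle\pi_i^t,(\hat\ell_i^t)^2\rangle\le\log T .$$
Taking expectations in Lemma 3 and using Lemmas 1 and 2, we obtain
$$R_T\le2K\sqrt T+3K\Big(\frac{\log T}\eta+\frac32\,\eta T\log T\Big)\le10K\sqrt T\log T. \qquad ∎$$

## Appendix B: Implementation in polynomial time

The function $F_t$ depends on $\pi$ only through its $O((K+N)N)$ marginal probabilities. Like Potfer, Wan and Gruet (2026), we minimize it by the Frank–Wolfe method.

We use the following guarantee (Jaggi, 2013, Theorem 2). Let $F$ be convex with $L$-Lipschitz gradient on a compact convex set of diameter $\Delta$. Then one of the first $O(1+L\Delta^2/\delta)$ iterates $z$ satisfies $\langle\nabla F(z),z'-z\rangle\ge-\delta$ for all $z'$ in the set. Each iteration takes one linear minimization.

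*Linear minimization.* This step amounts to minimizing $\sum_ic_i(\phi_i(\mathbf b))$ over $B_N$, for given functions $c_i$. With $b_0=1$ and $b_{K+1}=0$, we have $D_{\mathbf b}(q)=k$ exactly on $(b_{k+1},b_k]$. The objective is therefore a sum of terms involving consecutive bids, and dynamic programming over the lots minimizes it.

*Smoothness.* Let $\mu$ be uniform on the bids of $B_N$ of the form $(q,\dots,q,0,\dots,0)$, including the constant bids. There are at most $(N+1)^2$ of them, and together they realize every value of every coordinate. Restrict Algorithm 1 to distributions of the form $(1-\frac1T)\pi+\frac1T\mu$. All marginal probabilities are then at least $1/(T(N+1)^2)$, so $L$ is polynomial in $K$ and $T$. With $\delta=1/T$, the method returns in polynomial time an explicit mixture of polynomially many bids, from which we sample $\mathbf b^t$.

*Effect on the regret.* On the restricted set, (6) holds up to an additive $\delta$. This adds at most $(T+1)\delta\le2$ to the bound in Lemma 3. The point mass at $\mathbf b$ is replaced by its mixture with $\mu$. Since $0\le\mathbb E_t\hat\ell_i^t\le1$, this adds at most $3K$ in expectation. The bounds of Theorems 1 and 2 thus increase by at most $3K+2$.

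## Appendix C: Monotone values are necessary

We use the familiar bisection adversary. Let $K=2$ and $v=(0,1)$, and start from the interval $(\frac14,\frac13)$. In round $t$, let $h_t$ be the midpoint of the current interval, and toss a fair coin.

- On heads, set $\boldsymbol\beta^t=(h_t,h_t)$ and keep the upper half of the interval.
- On tails, set $\boldsymbol\beta^t=(1,h_t)$ and keep the lower half.

A bid whose first entry does not beat $h_t$ earns $0$. Any other bid earns at most $1-2h_t$ on heads and at most $-h_t$ on tails. So any learner, under any of the three feedback models, earns at most $1/8$ per round in expectation.

For $h$ inside the final interval, the fixed bid $(h,h)$ earns at least $1/3$ on heads and $0$ on tails. Averaging over the coins shows that some fixed sequence forces $R_T\ge T/6-T/8=T/24$.
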